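\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Load}{\textup{\texttt{load}}}
\newcommand{\Store}{\textup{\texttt{store}}}
\newcommand{\StoreRand}{\textup{\texttt{storeRand}}}
\newcommand{\CAS}{\textup{\texttt{CAS}}}
\newcommand{\Nop}{\textup{\texttt{nop}}}
\newcommand{\op}[1]{\textup{\textbf{\textsf{#1}}}}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
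\newcommand{\xexp}{x_{\mathrm{exp}}}
\newcommand{\xnew}{x_{\mathrm{new}}}

\title{Tight Latency Trade-offs for Concurrent Primitives Under Contention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study read/write and compare-and-swap (CAS) registers shared by $P$ processes, when writes to a memory location are served one at a time and the scheduler is roughly synchronous. Bender, Blelloch, Farach-Colton, Hu, Johnson, Oshman and Zhou implemented both with latency $O(\log P)$ with high probability. They conjectured that expected latency $O(\log\log P)$ is possible if the high-probability latency may be $P^{\varepsilon}$.

We prove this conjecture. More generally, for both primitives, we determine the best expected latency for every space bound and every high-probability latency bound, up to constant factors in the three quantities. Our implementations are linearizable and wait-free, and work against adaptive adversaries in arbitrarily long executions. With $\log^{\varepsilon}P$ words, they keep the $O(\log P)$ high-probability bound and have expected latency $O(\log P/\log\log P)$.

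Our lower bounds show that no amount of space gives expected latency $o(\log\log P)$. They also separate the two primitives. To reach expected latency $O(\log\log P)$, a read/write register needs $\Theta(\log\log P)$ words, while a CAS register needs $P^{\Theta(1/\log\log P)}$ words.
\end{abstract}

\section{Introduction}

\defn{Write contention} limits the speed of shared-memory programs: when many processes update one location, the hardware serves them one by one. Bender et al.~\cite{BBF26} showed that this cost can be hidden inside the primitives. In their \emph{stochastic CRQW} model, loads are concurrent, updates are queued, and an adversarial scheduler must keep the processes at roughly equal speeds. Their main theorems give a wait-free read/write register and a lock-free CAS register, each using $O(1)$ words and having latency $O(\log P)$ with high probability.

As a high-probability bound this is optimal, since the scheduler alone can cause a delay of $\Omega(\log P)$ with inverse polynomial probability. But in these constructions even an update that runs alone takes $\Theta(\log P)$ steps, so the remaining question is the \emph{expected} latency. Bender et al.\ proved that $M$ words and high-probability latency $L$ force expected latency $\Omega(\log_{ML}P)$, and asked whether the assumptions on $M$ and $L$ can be removed. They also made two conjectures:
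\begin{enumerate}
\item Expected latency $O(\log\log P)$ is achievable with high-probability latency $P^{\varepsilon}$ \cite[Section 11]{BBF26}.
\item Expected latency $\mathrm{polylog}\log P$ is achievable with $\mathrm{polylog}\,P$ space \cite[Section 1.2]{BBF26}.
\end{enumerate}

\subsection{Our Results}

We determine the whole trade-off. Expected latency is meant in a strong sense that allows conditioning on the history at the invocation (Definition~\ref{def:latency}). Throughout, $\bar M=\min\{M,\lfloor\log\log P\rfloor\}$.

\begin{theorem}\label{thm:reg}
For all $L\ge\log P$ and integers $\ell,M\ge1$, there is a linearizable, wait-free $\ell$-bit read/write register with high-probability latency $O(L)$ and expected latency
\[
O\left(\frac{\log P}{\log\bigl(2+L\min\{1,M/\log P\}\bigr)}+\bar M(\log P)^{1/\bar M}\right).
\]
It uses $O(M)$ hardware read/write registers of $\ell+O(\log P)$ bits.
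\end{theorem}

\begin{theorem}\label{thm:cas}
For all $L\ge\log P$ and integers $\ell,M\ge1$, there is a linearizable, wait-free $\ell$-bit CAS register with high-probability latency $O(L)$ and expected latency
\[
O\left(\frac{\log P}{\log(1+\min\{L,M\})}+\log\log P\right).
\]
It uses $O(M)$ words of $\ell+O(\log P)$ bits, accessed by loads, stores and CAS instructions.
\end{theorem}

Both theorems are optimal up to constant factors in the space and the two latencies.

\begin{theorem}\label{thm:lower}
Consider a linearizable implementation with $M$ words of any size, high-probability latency $L\ge\log P$, and expected latency $E$. For a read/write register,
\[
E=\Omega\left(\frac{\log P}{\log\bigl(2+L\min\{1,M/\log P\}\bigr)}+\bar M(\log P)^{1/(4\bar M)}\right).
\]
For a CAS register of at least $\log P$ bits,
\[
E=\Omega\left(\frac{\log P}{\log(1+\min\{L,M\})}+\log\log P\right).
\]
\end{theorem}

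We point out four consequences.
\begin{itemize}
\item With $L=\log P$ and $M=\log^{\varepsilon}P$, both primitives keep the high-probability latency of~\cite{BBF26} and have expected latency $O(\log P/\log\log P)$. Superconstant space is necessary for this. With $M=1$ we recover the latency and word count of~\cite{BBF26}, and the CAS register becomes wait-free.
\item With $L=M=P^{1/\log\log P}$, both primitives have expected latency $O(\log\log P)$. This proves the first conjecture.
\item The second conjecture is true for read/write registers, where $O(\log\log P)$ words suffice. It is \emph{false} for CAS registers, where polylogarithmic space forces $E=\Omega(\log P/\log\log P)$ regardless of $L$.
\item The bound $E=\Omega(\log_LP+\log\log P)$ holds for any amount of space. Unlike the lower bound of~\cite{BBF26}, it uses the fact that reads must be fast too.
\end{itemize}

Our constructions have one cost relative to~\cite{BBF26}: a word holds $O(\log P)$ bits besides the value, where they need only $\varepsilon\log P$ extra bits for the read/write register and $2\log\log P$ for the CAS register. Also, the worst-case step bound of our CAS register is large, namely $O(P^2)$.

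\section{The Stochastic CRQW Model}\label{sec:model}

We recall the model of~\cite{BBF26}. Logarithms are to base 2, and $P$ is sufficiently large.

\paragraph{Executions.}
Each shared cell has a FIFO queue. In each timestep, the scheduler chooses some of the \defn{ready} processes, and each of them invokes an instruction. A $\Load$ immediately returns the contents that the cell had when the timestep began. A \defn{state-changing} instruction ($\Store$ or $\CAS$) joins the queue of its cell, with ties ordered by the scheduler. Then the head of every nonempty queue is applied. A process whose instruction is still queued is \defn{waiting}. \emph{Time} $t$ is the moment before timestep $t$. As in~\cite{BBF26}, $\StoreRand$ is a store that also writes a uniformly random \defn{tag}, drawn when the store is applied. Processes have names but no clock.

\paragraph{Scheduler and user.}
Time is divided into windows of $\tau=O(1)$ timesteps. Every process has a fair \defn{scheduling coin} for every window. If the coin is 1 and the process is ready when the window starts, it must be scheduled during the window. A \defn{user} invokes operations on idle processes. We let the user and the scheduler see the entire history, including all random bits drawn so far.

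Let $\F_t$ consist of the history before timestep $t$, the decisions of the user and the scheduler for timestep $t$, and the coins of the windows that start at or before $t$. We use the random-delay property of \cite[Definition 4.1]{BBF26} in the following form: \emph{given $\F_t$, the coins of later windows and the random bits not yet drawn are mutually independent and uniform.} We picture the random choices of the processes as written in advance on \defn{tapes}.

A \defn{step} is a shared instruction or a $\Nop$, followed by $O(1)$ local instructions. By \cite[Section 4.2]{BBF26}, treating steps as atomic changes $\tau$ by only a constant factor, and we do so. Algorithms may depend on $P$ and $\tau$.

\paragraph{Operation latency.}
The \defn{latency} of an operation is the number of timesteps from its invocation through its response. Fix a constant $\kappa\ge1$, as large as desired. Hidden constants may depend on $\kappa$ and $\tau$.

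\begin{definition}\label{def:latency}
An implementation has \defn{high-probability latency} $L$ if, for every user, scheduler and time $t$, with probability at least $1-P^{-\kappa}$ all operations invoked at time $t$ have latency at most $L$.

It has \defn{expected latency} $E$ if, for every user, scheduler, time $t$, process $p$, and event $A\in\F_t$ on which $p$ invokes an operation $q$ at time $t$,
\[
\E[\mathrm{latency}(q)\,\one_A]\le E\cdot\Pr[A]+P^{-\kappa}.
\]
\end{definition}

The first notion is that of~\cite{BBF26}, where the second is left undefined for adaptive users. If the invocations are fixed in advance, our definition bounds the ordinary expected latency of each operation by $E+1$. It is also additive: for an adaptive user, the expected total latency over any polynomially long period is at most $E$ times the expected number of operations, plus a negligible term.

\section{Technical Overview}

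\paragraph{The funnel.}
As in~\cite{BBF26}, a process raises its probability of writing until it writes or sees another process write. If one stage multiplies the probability by $k$, then about $k$ processes may write together. This is harmless in expectation as long as each of them wrote with probability far below $1/k$. So we can use large factors at first and smaller ones later. Stages with different factors use different cells, so that a process in a late stage never queues behind a large burst from an early stage. We package this as a \emph{funnel}, which quickly lets some caller through, but lets at most one through per timestep.

\paragraph{The two registers.}
For a read/write register, any process that gets through can make progress for everyone. For CAS, a process whose expected value is out of date is useless, and a queue of such processes blocks a funnel. We therefore rotate through enough funnels that each one empties before it is reused. A lock keeps failing CAS instructions away from the main cell, and a timeout restores wait-freedom.

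\paragraph{Lower bounds.}
The rotation is unavoidable: against a fast CAS register with few cells, a user can fill the queues one after another with outdated instructions. For the bound that is independent of space, we measure how likely a few additional random processes are to change any one cell. We show that this sensitivity grows in each timestep by a factor proportional to the contention.

\section{Basic Properties of the Model}

\subsection{Conventions in Analysis}\label{sec:conv}

In the upper bounds, ``with high probability'' means with probability $1-P^{-a}$, where the constant $a$ can be made as large as we like. Union bounds over polynomially many events are therefore free.

A duration that starts at a stopping time is \defn{$k$-short} if, given the past, it exceeds $O(k+\lambda)$ with probability at most $e^{-\lambda}$, for all $\lambda\ge0$. Its mean is then $O(k)$. By a Chernoff bound on the coins, the time a process needs to take $k$ steps, not counting waits, is $k$-short when only $O(1)$ of the steps can wait. A sum of $O(1)$ consecutive $k$-short durations is $k$-short.

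An instruction waits for fewer than $P$ timesteps. Each operation of our algorithms takes $O(P^2)$ steps, of which $O(1)$ can wait, so its latency has conditional second moment $O(P^4)$. By Cauchy--Schwarz, an event of probability $P^{-a}$ contributes $O(P^{2-a/2})$ to the expected latency. We may thus discard such events.

When analyzing time $t$, we call the execution \defn{regular} if the following hold during $I=[t-P^4,t+P^4]$.
\begin{itemize}
\item For every $k$, every process takes any $k$ consecutive steps that involve no waiting within $O(k+\log P)$ timesteps.
\item No $\StoreRand$ writes a tag equal to the cell's previous tag or to a tag held in some local memory.
\end{itemize}
Each process holds $O(1)$ tags. With tags of $O(\log P)$ bits, the execution is therefore regular with high probability. In a regular execution, operations last $O(P^2)$ timesteps, and a process that compares two loads of a cell detects any $\StoreRand$ applied between them.

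\subsection{Draining Populations}

A \defn{population} is a set of processes that changes over time. A process that joins in timestep $t$ is a member from time $t+1$. It leaves within $O(1)$ of its own steps, at a point determined by the history, and it is ready until then. Let $S_u$ be the number of members at time $u$, and let $X_t$ be the number that join in timestep $t$.

\begin{lemma}\label{lem:drain}
Let $0<\theta\le1\le\mu$. Suppose that the set of processes joining in timestep $t$ is determined by $\F_{t+3\tau}$ and the tapes, and that $\E[e^{\theta X_t}\mid\F_t]\le e^{\theta\mu}$, for all $t$. There is a constant $c$ such that:
\begin{enumerate}
\item[(a)] For all $u$ and $\lambda\ge1$, $\Pr[S_u>c(\mu+\lambda/\theta)]\le e^{-\lambda}$.
\item[(b)] For each $t$, on a high-probability event in $\F_t$, the bound in (a) holds conditioned on $\F_t$ for all $u\ge t+c\log\log P$.
\end{enumerate}
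\end{lemma}

\begin{proof}
Choose a constant $\delta$ so that, with probability at least $3/4$, the coins of the windows inside $(u+3\tau,u+\delta)$ force a given member to take enough steps to leave. Let $R$ be the number of members at time $u$ that have not left by time $u+\delta$. Given $\F_{u+3\tau}$ and the tapes, $R$ is dominated by $\mathrm{Bin}(S_u,1/4)$.

Put $\vartheta=\theta/(2\delta)$, and let $\Lambda(u)=\ln\E[e^{\vartheta S_u}\mid\F_t]$ for $u\ge t$. Since $e^{2\vartheta}-1\le4\vartheta$, we have $\ln\E[e^{2\vartheta R}\mid\F_t]\le\Lambda(u)$. By H\"older's inequality, $X=X_u+\dots+X_{u+\delta-1}$ satisfies $\ln\E[e^{2\vartheta X}\mid\F_t]\le\theta\mu$. Since $S_{u+\delta}\le R+X$, Cauchy--Schwarz gives $\Lambda(u+\delta)\le\frac12\Lambda(u)+\frac12\theta\mu$. Hence
\begin{equation}\label{eq:drain}
\Lambda(u+j\delta)\le2^{-j}\Lambda(u)+\theta\mu\qquad\text{for all }j\ge0.
\end{equation}
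The population is empty before the execution starts, so $\E e^{\vartheta S_u}\le e^{\theta\mu}$ for all $u$. Markov's inequality gives (a). It also shows that, with high probability, $\Lambda(t+i)\le\theta\mu+O(\log P)$ for $0\le i<\delta$. On this event, \eqref{eq:drain} gives $\Lambda(u)\le2\theta\mu+1$ for $u\ge t+c\log\log P$, and (b) follows.
\end{proof}

\subsection{Checked Stores}

A $\StoreRand$ on a cell $G$ is \defn{checked} if the process first loads $G$ twice and gives up if the two results differ. The process is \defn{armed} at time $u$ if it made the first load before timestep $u$, and has neither invoked the store nor given up before timestep $u$. The next lemma is a form of the busy-interval argument of~\cite{BBF26}.

\begin{lemma}\label{lem:queue}
Suppose the execution is regular and all stores to $G$ are checked. If a store is invoked in timestep $s_1$ and applied in timestep $s_2$, then at some time when its caller is armed, at least $s_2-s_1+1$ processes are armed for $G$.
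\end{lemma}

\begin{proof}
Let $u\le s_1$ be least such that a store is applied to $G$ in every timestep of $[u,s_2]$. The queue is empty at time $u$, so all these stores were invoked in timestep $u$ or later. None of their callers made its second load in a timestep $s\in(u,s_2]$, since it would have detected the store applied in timestep $s-1$. So all of them are armed at time $u$.
\end{proof}

\section{The Funnel}

A call to a funnel either \defn{wins} or \defn{loses}. We require a winner to continue with an \defn{exit section} of at most three steps, of which only the last may be state-changing. The \defn{crowd} is the population of winners that have not yet invoked the last instruction of their exit section; its size at time $u$ is $N_u$. The \defn{cost} of a call is its duration plus, if it wins, the largest $N_u$ over the times $u$ at which it is in the crowd.

The funnel has a real parameter $K\in[2,P^{1/4}]$ and integer parameters $B\in[1,\log P]$ and $h\in[1,\log\log P]$. Put
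\[
L_0=(1+K/B)\log P,\qquad E_0=\frac{\log P}{\log K}+h(\log K)^{1/h}+\log\log P.
\]
Note that $E_0=O(\log P)$.

\begin{proposition}\label{prop:funnel}
There is a funnel with $O(Bh)$ read/write cells in which every call takes $\Theta(E_0)$ steps, at most two of them stores. For every user and scheduler:
\begin{enumerate}
\item[(a)] From the beginning of any call, the time until some call wins is $E_0$-short. It is $O(\log P)$ in a regular execution.
\item[(b)] For each $u$, $N_u=O(\log P)$ with high probability.
\item[(c)] For each $t$, with high probability all calls that begin at time $t$ have cost $O(L_0)$.
\item[(d)] If a given process begins a call at time $t$ on an event $A\in\F_t$, then $\E[\mathrm{cost}\cdot\one_A]\le O(E_0)\Pr[A]+P^{-a}$.
\end{enumerate}
\end{proposition}

\subsection{Algorithm Overview}

The funnel consists of two \defn{sieves} (Algorithm~\ref{alg:sieve}). A sieve has one \defn{row} of $b$ cells for each value that its variable $d$ takes. The \defn{ratio} of row $d$ is $2^d$, and an iteration of the loop is a \defn{stage}. The sequence of pairs $(y,d)$ is the same for all calls.

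\begin{algorithm}[ht]
\caption{$\textsf{Sieve}(y_0,d_0,b)$}\label{alg:sieve}
\begin{algorithmic}[1]
\State $y\gets y_0$; \ $d\gets d_0$
\Loop
  \State \textbf{if} $y<4d$ \textbf{then} $d\gets\max\{1,d/r\}$
  \State $y\gets y-d$; \ pick a uniformly random cell $G$ in row $d$
  \State $f\gets\Load(G)$; \ then become a \emph{candidate} with probability $2^{-y}$ \label{line:first}
  \If{candidate}
    \State \textbf{if} $\Load(G)\ne f$ \textbf{then return} lose
    \State $\StoreRand(G)$; \ \textbf{return} win
  \EndIf
  \State take $3\tau$ $\Nop$ steps
  \State \textbf{if} $\Load(G)\ne f$ \textbf{then return} lose \label{line:last}
\EndLoop
\end{algorithmic}
\end{algorithm}

Let $d^*$ be the largest power of two that is at most $\log K$. Let $r$ be the least power of two that is at least $\max\{2,(d^*)^{1/h}\}$. A call to the funnel does the following, and loses as soon as it loses a sieve.
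\begin{enumerate}
\item Take $\Delta=\Theta(E_0)$ $\Nop$ steps, where $\Delta$ is at least the delay $c\log\log P$ of Lemma~\ref{lem:drain}(b).
\item Run $\textsf{Sieve}(\lceil\log P\rceil,d^*,B)$.
\item Run $\textsf{Sieve}(\lceil\log(B(h+1))\rceil,1,1)$, which has a single cell of its own. Win if this sieve is won.
\end{enumerate}

The first sieve has at most $h+1$ rows. Its first row has $O(\log P/\log K)$ stages. Each later row $d$ starts with $y<4rd$, so it has at most $4r$ stages. The second sieve has $O(\log\log P)$ stages. A sieve ends at the latest when $y=0$. This gives the bounds on space and steps. We record two more facts.
\begin{enumerate}
\item[(F1)] At most $2^{y_0}$ calls enter a sieve in one timestep, and at most one call wins the funnel in one timestep. This holds because each cell applies at most one store per timestep.
\item[(F2)] In a row $d>1$, line~\ref{line:first} always has $y\ge3d$. Indeed, $y\ge4d$ holds before each subtraction: initially because $K\le P^{1/4}$, and on a change from row $d'$ to row $d$ because $y\ge3d'\ge6d$.
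\end{enumerate}

\subsection{Bounding the Number of Candidates}

\begin{lemma}\label{lem:pop}
Let $G$ be a cell of a sieve, in a row of $b$ cells with ratio $k$. There is a population that satisfies the hypothesis of Lemma~\ref{lem:drain} with $\mu=16k$ and $\theta=\min\{1,b/(8k)\}$, and that, in a regular execution, contains every process armed for $G$.
\end{lemma}

\begin{proof}
Fix a timestep $t$ and condition on $\F_t$. Consider the calls that execute line~\ref{line:first} in timestep $t$ and whose \emph{next} stage uses the row of $G$. Give each of them \emph{weight} $2^{-y}$, its current probability of becoming a candidate. Divide them into \emph{groups} according to the cell they load. These cells lie in the row of $G$ or in the preceding row, so there are at most $2b$ groups.

Such a call is \emph{eager} if it becomes a candidate now and its coins for the first two windows starting after $t$ are both 1. Calls are eager independently, each with probability one quarter of its weight. An eager call either detects a store or invokes one before time $t+3\tau$. In both cases a store is applied to its cell during $[t,t+3\tau)$. In a regular execution, every non-candidate in its group detects this in line~\ref{line:last}. So a call can reach the next stage only if its group is \emph{open}, meaning that it has no eager call.

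If $G$ is in the first row, we also consider the calls that enter the sieve in timestep $t$, and give each of them weight $2^{-y_0}$. Their total weight is at most 1 by (F1). Let $Y$ be the total weight of the entering calls and the open groups. A group of weight $w$ is open with probability at most $e^{-w/4}$, independently of the other groups. Hence
\[
\E\bigl[e^{Y/4}\mid\F_t\bigr]\le e^{1/4}\cdot2^{2b}\le e^{2b}.
\]

An entering call, or a call in an open group, \emph{joins} the population in timestep $t$ if its tape says that in its next stage it would pick $G$ and become a candidate. It \emph{leaves} when it invokes a store or loses, which takes at most $3\tau+4$ steps. Who joins is determined by $\F_{t+3\tau}$ and the tapes. By the previous discussion, in a regular execution every process armed for $G$ is a member.

The choices for the next stage have not been drawn at time $t$, and they are independent of which groups are open. Given the open groups, each eligible call joins independently, with probability $k/b$ times its weight. Since $e^\theta-1\le2\theta$, and since $\gamma=8\theta k/b\le1$, Jensen's inequality gives
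\[
\E[e^{\theta X_t}\mid\F_t]\le\E\bigl[e^{2\theta kY/b}\mid\F_t\bigr]=\E\bigl[(e^{Y/4})^{\gamma}\mid\F_t\bigr]\le e^{2b\gamma}=e^{16\theta k}.\qedhere
\]
\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Proposition~\ref{prop:funnel}]
(a) Within $O(E_0)$ steps, the given call either loses the first sieve or invokes a store there. In both cases, some store is applied in the first sieve after the call began. The caller of the first such store enters the second sieve. By the same argument, within $O(E_0)$ steps of that caller a store is applied in the second sieve, and its caller wins.

(b) By (F1), the crowd satisfies the hypothesis of Lemma~\ref{lem:drain} with $\theta=\mu=1$.

(c) By Lemmas~\ref{lem:drain}(a) and~\ref{lem:pop}, with high probability the execution is regular and the following bounds hold throughout $I$. The population of a first-sieve cell with ratio $k$ has size $O((1+k/B)\log P)$. The population of the second sieve and the crowd have size $O(\log P)$. Call this event $\mathcal N$.

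For a call that begins at time $t$, let $\hat k\le K$ be the ratio of the row in which it becomes a candidate in the first sieve, or 2 if there is none. By Lemma~\ref{lem:queue}, on $\mathcal N$ its cost is $O((1+\hat k/B)\log P)=O(L_0)$.

(d) The time that the call spends ready has conditional mean $O(E_0)$. Let $Z\le3P$ be the rest of its cost, that is, its two waits and the crowd term. By (F2), the call becomes a candidate in row $d>1$ with probability at most $2\cdot2^{-3d}$. So
\[
\E[\hat k^2\mid\F_t]\le4+\sum_{d\ge2}2^{1-3d}\,2^{2d}=O(1).
\]
Let $\Gamma$ be the maximum of $S_u/k$ over all $u\in[t+\Delta,t+\log^4P]$ and all the populations above, where $k$ is the ratio of the cell, or 1 for the crowd. This is a maximum of polylogarithmically many variables. By Lemma~\ref{lem:drain}(b), on a high-probability event $\mathcal G\in\F_t$, each of them exceeds $O(\lambda)$ with conditional probability at most $e^{-\lambda}$. So $\E[\Gamma^2\mid\F_t]=O((\log\log P)^2)$ on $\mathcal G$.

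Suppose that $\mathcal N$ holds. If $\hat k>\log^2P$, then $Z=O(\hat k\log P)=O(\hat k^2)$. Otherwise, the call and its exit section end before time $t+\log^4P$. The call is never armed or in the crowd before time $t+\Delta$, so Lemma~\ref{lem:queue} gives $Z=O(\hat k\Gamma)$. By Cauchy--Schwarz, on $\mathcal G$,
\[
\E[Z\one_{\mathcal N}\mid\F_t]=O\bigl(\E[\hat k\Gamma+\hat k^2\mid\F_t]\bigr)=O(\log\log P).
\]
The complement of $\mathcal N\cap\mathcal G$ contributes a negligible amount, since $Z\le3P$.
\end{proof}

Below, an operation invoked at time $t$ begins its call at a random time, and possibly on one of several funnels. We apply (d) to each time in $[t,t+P]$ and each funnel, and add the bounds. The corresponding events are disjoint, so the probabilities sum to at most $\Pr[A]$.

\section{Read/Write Register}

\subsection{Algorithm Overview}

A cell $C$ holds the value and a tag. A \op{read} loads $C$ and returns the value. A \op{write} runs Algorithm~\ref{alg:write}, where $c'$ is a sufficiently large constant. Lines~\ref{line:w3} and~\ref{line:w4} are the exit section.

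\begin{algorithm}[ht]
\caption{$\op{write}(x)$}\label{alg:write}
\begin{algorithmic}[1]
\State $z\gets\Load(C)$
\If{the funnel call wins}
  \State load $C$ twice; \textbf{if} the results differ \textbf{then return} \label{line:w3}
  \State $\StoreRand(C,x)$; \ \textbf{return} \label{line:w4}
\EndIf
\State \textbf{repeat} $c'\log P$ times: \textbf{if} $\Load(C)\ne z$ \textbf{then return} \label{line:w5}
\State $\StoreRand(C,x)$ \label{line:w6}
\end{algorithmic}
\end{algorithm}

\subsection{Linearizability and Wait-Freedom}

Every operation takes $O(\log P)$ steps. We linearize as in~\cite{BBF26}. A read is linearized at its load, and a write that stores to $C$ is linearized when that store is applied. Any other completed write has seen $C$ change, so another write's store was applied during its interval. We linearize it immediately before that store, where no read can observe it.

\subsection{Latency Analysis}

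\begin{lemma}\label{lem:reg}
The register has high-probability latency $O(L_0)$ and expected latency $O(E_0)$.
\end{lemma}

\begin{proof}
A read takes one step. Consider a write $q$, and let $s$ be the timestep of its first load. By Proposition~\ref{prop:funnel}(a), some call wins after $s$ within an $E_0$-short time. Within three steps, that winner detects or invokes a store on $C$. So the time $T$ from $s$ until a store is applied to $C$ is $E_0$-short, and it is $O(\log P)$ in a regular execution.

In a regular execution, if $q$ loses, it therefore returns at the latest at its first load in line~\ref{line:w5} after timestep $s+T$. For large $c'$, no write near time $t$ reaches line~\ref{line:w6}. All stores to $C$ are then checked, and every process armed for $C$ is in the crowd. By Lemma~\ref{lem:queue}, if $q$ wins, its wait at $C$ is at most the cost of its funnel call.

Thus the latency of $q$ is at most $T$, plus twice the cost of its call, plus the time for $O(1)$ steps. Proposition~\ref{prop:funnel}(c) and (d) complete the proof.
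\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
If $L\le\log^2P$, take $B=\min\{M,\lfloor\log P\rfloor\}$, $K=2+LB/\log P$, and $h=1$. Then $\log K=O(\log\log P)$, so $E_0=O(\log P/\log K)$. If $L>\log^2P$, take $B=1$, $K=\min\{L/\log P,P^{1/4}\}$, and $h=\bar M$, and note that $\bar M(\log P)^{1/\bar M}\ge\log\log P$. In both cases $Bh\le M$, $L_0=O(L)$, and $E_0$ is within the claimed bound.
\end{proof}

\section{CAS Register}

\subsection{Algorithm Overview}

Let $m$ be a power of two with $c''L_0/\Delta+2\le m=O(L_0/E_0)$, for a sufficiently large constant $c''$. Let $V$ be the least power of two above $P^5$. A cell $C$ holds the value and a version number modulo $V$, initially 0. There are $m$ funnels and $m$ lock cells $D_0,\dots,D_{m-1}$, initially 0. A \op{read} loads $C$, and a \op{CAS} operation runs Algorithm~\ref{alg:cas}. Conjunctions are evaluated from left to right and stop at the first false term.

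\begin{algorithm}[ht]
\caption{$\op{CAS}(\xexp,\xnew)$}\label{alg:cas}
\begin{algorithmic}[1]
\State $z=(x,v)\gets\Load(C)$; \ $z'\gets(\xnew,(v+1)\bmod V)$; \ $i\gets v\bmod m$
\State \textbf{if} $x\ne\xexp$ \textbf{then return} false; \ \textbf{if} $x=\xnew$ \textbf{then return} true \label{line:c2}
\For{two rounds}
  \If{the call to funnel $i$ wins \textbf{and} $\Load(D_i)=0$ \textbf{and} $\Load(C)=z$ \textbf{and} $\CAS(D_i,0,1)$} \label{line:c4}
    \State $\mathit{ok}\gets\bigl(\Load(C)=z$ \textbf{and} $\CAS(C,z,z')\bigr)$ \label{line:c5}
    \State $\Store(D_i,0)$; \ \textbf{return} $\mathit{ok}$ \label{line:c6}
  \EndIf
  \State \textbf{repeat} $P^2$ times: \textbf{if} $\Load(C)\ne z$ \textbf{then return} false \label{line:c7}
\EndFor
\State \textbf{return} $\CAS(C,z,z')$ \label{line:c8}
\end{algorithmic}
\end{algorithm}

An \defn{attempt} is one execution of lines~\ref{line:c4}--\ref{line:c6}. The exit section consists of the instructions that follow the win in line~\ref{line:c4}. An operation \defn{holds} $D_i$ from its successful $\CAS$ on $D_i$ until its \defn{release} in line~\ref{line:c6} is applied. In every execution, $D_i=1$ exactly when some operation holds it, and the holder is unique.

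\subsection{Linearizability and Wait-Freedom}

Every operation takes $O(P^2)$ steps. Reads, and operations that return in line~\ref{line:c2}, are linearized at their load. An operation whose $\CAS$ on $C$ succeeds is linearized at that instruction, which changes the value from $\xexp$ to $\xnew\ne\xexp$.

Any other completed operation returns false after finding $C\ne z$. So some $\CAS$ on $C$ succeeded after its first load and before its response. The first such $\CAS$ changed the value from $\xexp$ to something else, and we linearize the operation immediately after it.

\subsection{Latency Analysis}

Fix $t$. We assume that the execution is regular and that, throughout $I$, every crowd has size $O(\log P)$ and every funnel call has cost $O(L_0)$. This holds with high probability.

The successful $\CAS$ instructions on $C$ divide time into \defn{epochs}, numbered from 0. An operation belongs to the epoch of its first load. Operations last fewer than $V$ timesteps, and at most one epoch ends per timestep. So, for an ongoing operation, $C=z$ holds exactly until its epoch ends.

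\begin{lemma}\label{lem:epochs}
The following hold at all times within $P^3$ of $t$.
\begin{enumerate}
\item[(a)] No operation executes line~\ref{line:c8}.
\item[(b)] Every $\CAS$ on $C$ is applied in the timestep in which it is invoked, and succeeds.
\item[(c)] The queue of every lock has length $O(\log P)$.
\item[(d)] Every attempt of epoch $j$ ends before epoch $j+m$ begins.
\end{enumerate}
\end{lemma}

\begin{proof}
Each part looks back only $O(P^2)$ timesteps. We prove the earlier parts on slightly longer intervals, which still lie inside $I$.

(a) Suppose that an operation $q$ of epoch $j$ reaches line~\ref{line:c8}. Then epoch $j$ lasts through both of its rounds. An attempt takes $O(P)$ timesteps, so all operations of earlier epochs return during the first round of $q$. Within $O(P)$ timesteps of the start of its second attempt, some operation of epoch $j$ wins funnel $i$, by Proposition~\ref{prop:funnel}(a). This winner acquires $D_i$ or finds it held, necessarily by an operation of epoch $j$. The holder ends the epoch within $O(P)$ more timesteps. This is before $q$ finishes line~\ref{line:c7}, a contradiction.

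(b) By (a), epoch $j$ can be ended only in line~\ref{line:c5}, by an operation of epoch $j$ that holds $D_{j\bmod m}$. So once a holder sees $C=z$ in line~\ref{line:c5}, its epoch lasts until its own $\CAS$ is applied. Every pending $\CAS$ on $C$ thus belongs to the current epoch, and there is at most one.

(c) Consider the queue of $D_i$ after the invocations of timestep $s$, and suppose it is nonempty. Let the last release applied before $s$ have been invoked in timestep $s_1$ and applied in timestep $s_2$. Let $s_3\in(s_2,s]$ be the next timestep in which an instruction is applied to $D_i$. That instruction acquires the lock. So $D_i=1$ at all times in $[s_1,s_2]$ and in $(s_3,s]$.

Each $\CAS$ in the queue was invoked in timestep $s_1$ or later, and its caller had loaded 0 from $D_i$. If that load preceded timestep $s_1$, the caller was in the crowd at time $s_1$. Otherwise the load was in $(s_2,s_3]$. No instruction is invoked on $D_i$ during $(s_2,s_3)$, so the caller was in the crowd at time $s_3$. (If there has been no release, take $s_2=-1$; only the second case occurs.) These callers are still ongoing at time $s$, so only times in $I$ contribute. The queue also contains at most one release, so its length is $O(\log P)$.

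(d) An attempt begins immediately after a load that returns $z$. By (b) and (c), it lasts $O(L_0)$ timesteps, with a constant independent of $c''$. Each epoch lasts at least $\Delta$ timesteps, because the operation that ends it made a whole funnel call inside it. So at least $(m-1)\Delta>c''L_0$ timesteps separate the end of epoch $j$ from the beginning of epoch $j+m$.
\end{proof}

\begin{lemma}\label{lem:cas}
The CAS register has high-probability latency $O(L_0)$ and expected latency $O(E_0)$.
\end{lemma}

\begin{proof}
Let $q$ be an operation of epoch $j$ that is invoked at time $t$ and passes line~\ref{line:c2}. By Lemma~\ref{lem:epochs}(d), attempts of different epochs never use the same funnel or lock at the same time.

We first bound the time until the epoch ends. Starting from the first attempt of $q$, wait until some call wins funnel $i$. Then wait until that winner leaves the crowd. If the epoch has not ended, $D_i$ is now held by an operation of epoch $j$. Wait for at most two steps of that holder, which end the epoch by Lemma~\ref{lem:epochs}(b). The total $T$ of these three durations is $E_0$-short, and it is $O(\log P)$ on our event. In particular, $q$ makes only one attempt.

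Next we bound the waits of $q$ at $D_i$, assuming that it invokes $\CAS(D_i,0,1)$. Let $s$ be the first timestep in which an operation of epoch $j$ invokes this instruction. The lock is acquired in timestep $s$ and is not released before the epoch ends. Every operation of epoch $j$ that invokes this instruction first loaded $D_i=0$ and \emph{then} saw that the epoch had not ended. So its load of $D_i$ was in timestep $s$ or earlier, and it is in the crowd at time $s$. Thus epoch $j$ issues at most $2N_s$ state-changing instructions on $D_i$, and the two waits of $q$ total at most $2N_s$. Since $q$ is itself in the crowd at time $s$, this is at most twice the cost of its funnel call.

The latency of $q$ is therefore at most $T$, plus three times the cost of its call, plus the time for $O(1)$ steps. Proposition~\ref{prop:funnel}(c) and (d) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cas}]
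The space is $O(BhL_0/E_0)$. Let $Q=\min\{L,M\}$.

If $Q\le\log^3P$, take $B=\min\{\lceil\sqrt Q\rceil,\lfloor\log P\rfloor\}$, $K=2B$, and $h=1$. Then $L_0=O(\log P)$ and $E_0=\Theta(\log P/\log K)=\Theta(\log P/\log(1+Q))$. The space is $O(B\log 2B)=O(Q)$.

If $Q>\log^3P$, take $B=1$, $K=\min\{Q/\log^2P,P^{1/4}\}$, and $h=\lfloor\log\log P\rfloor$. Then $L_0=O(Q/\log P)$ and $E_0=O(\log P/\log Q+\log\log P)$. The space is $O(hL_0)=O(Q)$.
\end{proof}

\section{Lower Bounds}

In this section the scheduler is \defn{greedy}: it schedules every ready process in every timestep. The memory is finite, and the hardware may offer any single-cell instructions, provided that the state-changing ones are queued. The object initially holds 0, and \op{set} denotes $\op{write}(1)$ or $\op{CAS}(0,1)$.

We may assume $E\le\log P$. We increase $E$ by 1, so that it bounds the expected latency of an operation conditioned on any event of Definition~\ref{def:latency} that has probability at least $1/P$. Except in the last part of the proof of Theorem~\ref{thm:jam}, we use only unconditional expectations, with invocations chosen in advance.

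\subsection{Arbitrary Space}

\begin{theorem}\label{thm:any}
For every amount of space, $E=\Omega(\log\log P)$ and $E=\Omega(\log P/\log L)$. The first bound needs no assumption on $L$.
\end{theorem}

The proof is a randomized version of the sensitivity argument of Cook, Dwork and Reischuk~\cite{CDR86}. Let $X_1,X_2,\dots$ be independent \defn{participants}, each consisting of a uniformly random name in $[P-1]$ and a random tape. Given a set of participants, let them all invoke \op{set} at time 0, and break ties by name and then by tape. Participants with equal names are run as separate clones. Among $N$ participants there are clones with probability at most $N^2/P$, and otherwise the execution is legal. Write $\alpha_n$ for the execution of the first $n$ participants.

The \emph{state} of a participant is everything it has seen. The state of a cell is its contents and its queue. Define
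\[
\sigma_t(n,b)=\max_z\ \Pr[\,z\text{ has different states at time $t$ in $\alpha_n$ and $\alpha_{n+b}$}\mid X_1,\dots,X_n],
\]
where $z$ ranges over the cells and the first $n$ participants. Time $t$ is \defn{$(N,\eta)$-stable} if $\E(\sigma_t(n,b)-b/N)^+\le\eta$ whenever $n+b\le N$. Time 0 is $(N,0)$-stable for every $N$.

\begin{lemma}\label{lem:step}
Let $H\ge1$. Say that an execution \emph{overflows} if more than $H$ state-changing instructions are invoked on one cell in timestep $t$. Suppose that time $t$ is $(N,\eta)$-stable, and that $\alpha_n$ overflows with probability at most $\eta'$ for every $n\le N$. Then time $t+1$ is $(N/(20H),\,20H\eta+3\eta')$-stable.
\end{lemma}

\begin{proof}
Let $b\ge1$ and $n+b\le N/(20H)$. Condition on the \emph{base} $X_1,\dots,X_n$, and write $\sigma=\sigma_t(n,b)$. Add a block of $b$ participants to the base. A \emph{new writer} of a cell $c$ is a participant that invokes a state-changing instruction on $c$ in timestep $t$ of the enlarged execution, and that either belongs to the block or has a different state at time $t$ than in $\alpha_n$. Let $\pi$ be the probability that a new writer of $c$ exists, for a cell $c$ that maximizes it.

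The \emph{input} of a cell is its state at time $t$ together with the state-changing instructions invoked on it in timestep $t$. If $\alpha_n$ does not overflow, the block changes the input of a given cell with probability at most $\sigma+H\sigma+\pi$. The next state of a cell is determined by its input. The next state of a participant is determined by its own state and the input of one cell. Hence
\begin{equation}\label{eq:step}
\sigma_{t+1}(n,b)\le(H+2)\sigma+\pi+\one[\alpha_n\text{ overflows}].
\end{equation}

To bound $\pi$, take $k=\lceil N/(4b)\rceil$ independent blocks; note that $n+kb\le N$. Let $u_i$ be the first new writer of $c$, in the tie-breaking order, when block $i$ alone is added. Put $k'=\min\{k,\lceil1/(4\sigma)\rceil\}$, with $k'=k$ if $\sigma=0$. Call $i\le k'$ \emph{good} if $u_i$ exists, keeps its state at time $t$ when the other $k-1$ blocks are also added, and differs from $u_j$ for all other $j\le k'$.

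The base and block $i$ determine $u_i$. So the probability that $u_i$ exists but does not keep its state is at most $\pi(k-1)b/N+\zeta\le\pi/4+\zeta$, where
\[
\zeta=\E\bigl[(\sigma_t(n+b,(k-1)b)-(k-1)b/N)^+\mid X_1,\dots,X_n\bigr].
\]
If $u_i=u_j$, then $u_i$ is in the base and block $j$ changes its state. Given block $i$, this has probability at most $\sigma$. So the probability that $u_i$ exists and is repeated is at most $\pi(k'-1)\sigma\le\pi/4$. Thus each $i\le k'$ is good with probability at least $\pi/2-\zeta$.

Good indices give distinct state-changing instructions on $c$ in timestep $t$ of $\alpha_{n+kb}$. Let $\omega$ be the conditional probability that this execution overflows. Then $k'(\pi/2-\zeta)\le H+k'\omega$. Since $1/k'\le4b/N+4\sigma$, we get
\[
\pi\le8Hb/N+8H\sigma+2\omega+2\zeta.
\]
Substituting in~\eqref{eq:step} gives
\[
\sigma_{t+1}(n,b)\le19Hb/N+11H(\sigma-b/N)^++2\zeta+2\omega+\one[\alpha_n\text{ overflows}].
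\]
The last four terms have total expectation at most $(11H+2)\eta+3\eta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Let $T=\lceil2E\rceil$. For some tape, a \op{read} by process $P$ from the initial state accesses at most $E$ cells. A \op{set} that completes alone must change one of these cells, or else that read could return 0 afterwards. It completes by time $T$ with probability at least $1/2$. So $\sigma_T(0,1)\ge1/(2E)$. Therefore, if time $T$ is $(N,\eta)$-stable with $N\ge1$, then
\begin{equation}\label{eq:end}
1/(2E)\le1/N+\eta.
\end{equation}
We derive both bounds by iterating Lemma~\ref{lem:step}, starting from $N_0=P^{1/4}$.

First take $H=L$. An overflow makes some latency exceed $L$. Allowing for clones, we may use $\eta'=2P^{-1/2}$. If $(20L)^T\le P^{1/8}$, then time $T$ is $(P^{1/8},6P^{-3/8})$-stable, which contradicts~\eqref{eq:end}. So $T=\Omega(\log P/\log L)$.

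Now drop the assumption on $L$, and suppose that $10^T\le\sqrt{\log P}$. Put $N_{t+1}=N_t^{1/10}$ and $H_t=N_t^{9/10}/20$. Then $N_t\ge2^{\sqrt{\log P}/4}$ for all $t\le T$. An overflow makes the total latency at least $H_t^2/2$. By Markov's inequality, we may use
\[
\eta'=2EN_t/H_t^2+N_t^2/P\le800EN_t^{-4/5}+N_t^{-2}.
\]
By induction, time $t$ is $(N_t,N_t^{-2})$-stable, because $N_t^{9/10}N_t^{-2}+3\eta'\le N_t^{-1/5}=N_{t+1}^{-2}$. This again contradicts~\eqref{eq:end}. So $T=\Omega(\log\log P)$.
\end{proof}

\subsection{Small Space}

The remaining bounds follow the first state-changing instruction of each process, as in~\cite[Section 7]{BBF26}. The next lemma adds a trade-off between the size of a burst and its probability.

\begin{lemma}\label{lem:wave}
Let $T_1,\dots,T_n$ be independent with values in $\{0,1,\dots,\infty\}$ and $\sum_i\Pr[T_i<T]\ge n/2$. Let $\lambda\ge1$, and suppose that $K=(n/(4\lambda))^{1/T}\ge32$. Then there are $s<T$ and a power of two $\rho\in[1/(2n),1/2]$ with the following property. If each index is sampled independently with probability $\rho$, then with probability at least $e^{-2\lambda}/2$, no sampled index has $T_i<s$ and at least $\lambda K/8$ sampled indices have $T_i=s$.
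\end{lemma}

\begin{proof}
Let $\phi_s=\max\{2\lambda,\sum_i\Pr[T_i<s]\}$. Since $\phi_T\ge K^T\phi_0$, some $s<T$ has $\phi_{s+1}\ge K\phi_s$, and so $\sum_i\Pr[T_i=s]\ge K\phi_s/2$. Choose $\rho$ with $\lambda/2<\rho\phi_s\le\lambda$. No sampled index has $T_i<s$ with probability $\prod_i(1-\rho\Pr[T_i<s])\ge e^{-2\lambda}$. Given this, the number of sampled indices with $T_i=s$ is a sum of independent indicators with mean at least $\lambda K/4\ge8$. By a Chernoff bound, it is at least half its mean with probability at least $1/2$.
\end{proof}

\begin{theorem}\label{thm:small}
With $M$ cells,
\begin{enumerate}
\item[(a)] $E=\Omega(\log P/\log(2+ML/\log P))$;
\item[(b)] if $M\le\log\log P$, then $E=\Omega(M(\log P)^{1/(4M)})$, with no assumption on $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T=\lceil2E\rceil$. When process $i$ runs \op{set} alone, let its first state-changing instruction be invoked in timestep $T_i$, on cell $c_i$. A \op{set} cannot complete without such an instruction, so $\Pr[T_i<T]\ge1/2$. When several processes run together, they behave as if alone until one of them invokes such an instruction.

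(a) Apply Lemma~\ref{lem:wave} with $n=P$ and $\lambda=\frac14\ln P$, and let the sampled processes start at time 0. Unless $K<32$, at least $\lambda K/8$ state-changing instructions are invoked in one timestep with probability greater than $1/P$. By the high-probability latency bound, $\lambda K/8\le ML$. So $K=O(1+ML/\log P)$, and $T=\log(P/\ln P)/\log K$ gives the claim.

(b) Define
\[
\phi_t=\max\Bigl\{1,\sum_i\Pr[T_i<t]\Bigr\},\qquad g_t(c)=\sum_i\Pr[T_i=t,\ c_i=c],\qquad \nu_c=\max_s g_s(c)/P.
\]
Fix $t$ and $c$ with $\nu_c>0$, and let $s$ attain $\nu_c$. Choose a uniformly random \emph{victim}, and sample each other process with probability $\rho=1/(4\phi_t)$. Start the victim and the sample so that the victim's timestep $s$ coincides with the sample's timestep $t$, and break ties against the victim.

With probability at least $3/4$, no sampled process has $T_i<t$. This remains true given that a particular sampled process has $(T_i,c_i)=(t,c)$. So the expected latency of the victim is at least $\nu_c\cdot\frac34\rho(g_t(c)-1)$. It follows that
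\[
g_t(c)\le\min\{7E\phi_t/\nu_c,\ P\nu_c\}.
\]

Put $\gamma=\log(14ME)$, $z_t=\log(P/\phi_t)+2\gamma$, and $b_c=\log(1/\nu_c)+\gamma$. If $\phi_{t+1}>2\phi_t$, then some cell has $g_t(c)\ge\phi_{t+1}/(2M)$, and the last display gives $z_t-z_{t+1}\le b_c\le z_{t+1}$. Otherwise $z_t-z_{t+1}\le\gamma\le z_{t+1}$. So we can assign each $t<T$ to one of $M+1$ numbers $b$, with $z_t-z_{t+1}\le b\le z_{t+1}$.

Suppose that $n_b$ timesteps are assigned to $b$. Their intervals $(z_{t+1},z_t]$ are disjoint, lie above $b$, and have total length at most $n_bb$. Integrating $1/z$ over them shows that the product of their ratios $z_t/z_{t+1}$ is at most $1+n_b$. Since $z_0\ge\log P$ and $z_T\le1+2\gamma=O(\log\log P)$,
\[
\sqrt{\log P}\le\frac{z_0}{z_T}\le\prod_b(1+n_b)\le\Bigl(1+\frac T{M+1}\Bigr)^{M+1}.
\]
Hence $T\ge M((\log P)^{1/(4M)}-1)$. Finally, $(\log P)^{1/(4M)}\ge2^{1/4}$.
\end{proof}

\subsection{CAS Registers}

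\begin{theorem}\label{thm:jam}
A CAS register of at least $\log P$ bits with $M$ cells has $E=\Omega(\log P/\log(2M))$, with no assumption on $L$. The bound $E=\Omega(\log P/\log(M\log P))$ holds even if expected latency is required only for invocations fixed in advance.
\end{theorem}

\begin{proof}
We may assume $M\le P^{1/4}$. Let $T=\lceil8E\rceil$, and break ties by name. The user runs $W$ \emph{waves}, $g\ge2T$ timesteps apart, up to the horizon $H=Wg$. We choose $W$ and $g$ later.

Wave $k\in\{0,\dots,W-1\}$ has its own pool of $n=\lfloor P/W\rfloor-2$ processes and its own \emph{anchor} process. The user picks $\rho$ uniformly from $\{2^{-1},\dots,2^{-\lceil\log P\rceil}\}$. At time $kg$, each member of the pool invokes $\op{CAS}(k,k+1)$ with probability $\rho$. At time $kg+T$, the anchor invokes the same operation. The anchor is \emph{punctual} if it returns before time $(k+1)g$. If the first $k$ anchors are punctual, then by induction the value at time $kg$ is $k$, and no earlier operation can change it.

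A cell is \emph{jammed} at time $u\le H$ if its queue has length at least $H-u$. It then stays jammed, and no instruction invoked on it from time $u$ on is applied before time $H$. Wave $k$ \emph{succeeds} if some cell is jammed at time $kg+T$ but not at time $kg$. At most $M$ waves can succeed.

The \emph{background} of wave $k$ consists of the participants of the earlier waves and their tapes. The \emph{lone run} of a pool member $i$ is the execution in which only $i$ is added to the background, at time $kg$. A background is \emph{ripe} if its anchors are punctual and a random pool member completes its lone run within $T$ timesteps with probability at least $1/2$.

\begin{claim}\label{clm:wave}
Let $\lambda\ge1$ and $K=(n/(4\lambda))^{1/T}$. If $K\ge\max\{32,8MH/\lambda\}$, then given a ripe background, the wave succeeds with probability at least $\beta=e^{-2\lambda}/(2\lceil\log P\rceil)$.
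\end{claim}

\begin{proof}
In its lone run, $i$ cannot complete without a state-changing instruction. Otherwise, a later read by a spare process could not distinguish this run, in which it must return $k+1$, from the run without $i$, in which it must return $k$.

Let $kg+T_i$ be the timestep of the first such instruction, provided that its cell is not jammed at time $kg$. Let $T_i=\infty$ if the cell is jammed or there is no such instruction. If $i$ completes within $T$ timesteps, then $T_i<T$. Given the background, the $T_i$ are independent, so Lemma~\ref{lem:wave} applies.

Instructions added to jammed cells have no visible effect before time $H$. So the members of the wave follow their lone runs until one of them invokes a state-changing instruction on another cell. The user picks the $\rho$ of Lemma~\ref{lem:wave} with probability $1/\lceil\log P\rceil$. Hence, with probability at least $\beta$, at least $MH$ state-changing instructions are invoked in one timestep on cells that were not jammed. One of these cells receives at least $H$ of them and becomes jammed.
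\end{proof}

\paragraph{Invocations fixed in advance.}
Take $\lambda=1$, $W=\lceil100M\log P\rceil$, and $g=100WT$. By Markov's inequality, all anchors are punctual with probability at least $0.99$. Each lone run exceeds $T$ timesteps with probability at most $1/8$ overall. By Markov's inequality again, the background of each wave is ripe with probability at least $0.74$.

If the hypothesis of Claim~\ref{clm:wave} held, the expected number of successful waves would be at least $0.74\beta W>M$, which is impossible. So $K=O(MH)=(M\log P)^{O(1)}$, and
\[
T=\log(n/4)/\log K=\Omega\bigl(\log P/\log(M\log P)\bigr).
\]
This also proves the first bound of the theorem when $M>\sqrt{\log P}$.

\paragraph{The case $M\le\sqrt{\log P}$.}
Take $W=M+1$, $g=2T$, and $\lambda=\ln P/(8W)$. Then $(\beta/2)^W\ge P^{-1/2}$. Suppose that the hypothesis of Claim~\ref{clm:wave} holds. Let $A_k\in\F_{kg}$ be the event that the first $k$ waves succeed and their anchors are punctual. We show by induction that $\Pr[A_k]\ge(\beta/2)^k$.

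Since $\Pr[A_k]\ge1/P$, each lone run has expected latency at most $E$ given $A_k$. So, given $A_k$, the background is ripe with probability at least $3/4$, and wave $k$ succeeds with probability at least $3\beta/4$. The event that $A_k$ holds and wave $k$ succeeds is in $\F_{kg+T}$ and has probability at least $1/P$. Given this event, the anchor is punctual with probability at least $7/8$. This completes the induction.

But $A_W$ is impossible, since $W>M$. So $K=O(1+MH/\lambda)=O(M^3)$, where we used $T=O(\log P)$. It follows that $T=\Omega(\log P/\log(2M))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For read/write registers, the first term follows from Theorem~\ref{thm:any} when $M\ge\log P$, and from Theorem~\ref{thm:small}(a) otherwise. The second term follows from Theorem~\ref{thm:small}(b) when $M\le\log\log P$, and from Theorem~\ref{thm:any} otherwise. For CAS registers, combine Theorems~\ref{thm:any} and~\ref{thm:jam}.
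\end{proof}

\section{Applications}

The composition theorem of \cite[Section 8]{BBF26} extends to expected latency and to wait-freedom.

\begin{corollary}
Let $\mathcal D$ be a deterministic linearizable implementation that uses $P^{O(1)}$ read/write registers and CAS registers, and takes at most $T\le P^{O(1)}$ steps per operation. Replace its registers by ours, with high-probability latency $L$, expected latency $E$, and sufficiently large $\kappa$. The result is linearizable and wait-free, with high-probability latency $O(TL)$ and expected latency $O(TE)$.
\end{corollary}

\begin{proof}
Linearizability and wait-freedom are preserved by the substitution. Each register sees the rest of the system as an adaptive user. An operation $q$ invoked on an event $A\in\F_t$ ends within $P^{O(1)}$ timesteps, except on an event that we may discard as in Section~\ref{sec:conv}. A union bound over these times and the registers gives the high-probability bound.

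Let $A_{u,j}\in\F_u$ be the event that $A$ holds and $q$ invokes an operation on register $j$ at time $u$. Then $\sum_{u,j}\Pr[A_{u,j}]\le T\Pr[A]$. Summing Definition~\ref{def:latency} over these polynomially many events bounds the expected time spent in register operations. Each local step takes $O(1)$ expected time.
\end{proof}

\section{Related Work}

The closest work is~\cite{BBF26}. We take from it the model, increasing write probabilities with random tags, the linearization of absorbed updates, the counting of instructions in a busy interval, and the analysis of first writes in lower bounds. Ben-David and Blelloch~\cite{BDB17} earlier analyzed back-off and back-on for a batch of operations with queued updates.

Eliminating processes in $O(\log\log P)$ rounds, with write probabilities that grow doubly exponentially, is the \emph{sifting} idea of Alistarh and Aspnes~\cite{AA11}. They work against an oblivious adversary and do not charge for contention. Guarding a fast algorithm with a slow wait-free fallback is also a known technique; see Kogan and Petrank~\cite{KP12}.

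Gibbons, Matias and Ramachandran~\cite{GMR98} introduced queued memory for the PRAM and studied leader election in it. MacKenzie and Ramachandran~\cite{MR98} proved lower bounds in related models. Alistarh, Gelashvili and Nadiradze~\cite{AGN21} trade solo step complexity against contention for leader election. Their contention bound must hold in all asynchronous executions, whereas Theorem~\ref{thm:any} assumes only probabilistic bounds under a greedy scheduler. Recent work on multiple-access channels, where colliding messages are lost instead of queued, compares expected and high-probability latency~\cite{CCD26} and considers adversarial schedulers~\cite{BFK26}.

\section{Conclusion and Future Directions}

For read/write and CAS registers in the stochastic CRQW model, the trade-off among space, high-probability latency and expected latency is now known up to constant factors in each. The following questions remain.
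\begin{itemize}
\item Can the same bounds be obtained with fewer extra bits per word, and with a polylogarithmic worst-case step bound for CAS?
\item Theorem~\ref{thm:jam} concerns the expected latency of individual operations. Can a CAS register with polylogarithmic space have latency $O(\log\log P)$ on average over all operations?
\item What is the corresponding trade-off for fetch-and-add?
\end{itemize}

\end{document}
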